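\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{fact}[definition]{Fact}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}

\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\qedd}{\hfill$\blacksquare$\medskip}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\SCH}{\mathsf{SCH}}
\newcommand{\MRP}{\mathsf{MRP}}
\newcommand{\PID}{\mathsf{PID}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cf}{\operatorname{cof}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{A direct proof that the proper forcing axiom implies the singular cardinal hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
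\maketitle

\begin{abstract}
\noindent We prove Viale's theorem that $\PFA$ implies $\SCH$ from the definition of $\PFA$ and Silver's theorem alone. The proof consists of a counting lemma and one application of $\PFA$ to a poset of countable closed sets of ordinals. It needs no reflection principle, no dichotomy and no coherent covering matrix. The same idea simplifies the proofs that the mapping reflection principle implies $\SCH$ and the covering property for closed matrices.
\end{abstract}

\noindent Viale proved in \cite{viaSCH} that $\PFA$ implies $\SCH$, and gave two simpler proofs in \cite{viaCP}. Further proofs use guessing models \cite{viaGM,kru,lhs}. All of these have two stages. First a forcing argument derives a general principle from $\PFA$: the mapping reflection principle $\MRP$ \cite{moo}, the $P$-ideal dichotomy $\PID$ \cite{tod}, or the existence of guessing models \cite{viawei}. That principle is then applied to a matrix of subsets of $\kappa^+$, where $\kappa$ is a least counterexample. In \cite{viaSCH} the second stage codes $\w$-sequences by a partition into stationary sets. In the later proofs it rests on a matrix with coherent columns, which has to be built by recursion.

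\noindent Here both stages are replaced by one short argument. Choose a club $C_\delta$ of order type $\w_1$ in each $\delta<\kappa^+$ of cofinality $\w_1$, and force with the countable closed subsets of $\kappa^+$ that have finite intersection with every $C_\delta$. Under $\PFA$ this poset cannot be proper, because a sufficiently generic filter would give a club in some $\delta$ having finite intersection with $C_\delta$. But if $\SCH$ first fails at $\kappa$, the poset is proper. The point is to count the countable subfamilies of a family of $\kappa^+$ disjoint \emph{intervals}. This count supplies exactly the step that the proof of properness needs.

\noindent Several ingredients are borrowed. The sets used in lemma \ref{lemsieve} are a stripped-down version of those in \cite{viaSCH}, and the proof of property {\it (a)} there is Viale's. He also counts countable subsets of small sets, at the end of his argument in \cite{viaCP}; see \cite{sak} for a related use of counting. The poset is an analogue of the standard forcing against club guessing on $\w_1$ (see \cite{she}), and the construction of a generic condition follows the pattern of Moore's proof that $\PFA$ implies $\MRP$ \cite{moo}.

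\noindent Section \ref{secax} recalls the axioms. Sections \ref{secsieve} and \ref{secPFA} contain the whole proof of $\SCH$ from $\PFA$. Section \ref{secMRP} weakens the hypothesis to $\MRP$. Section \ref{secCP} proves the three covering theorems of \cite{viaCP}. The one for $\MRP$ follows from our argument. For the other two, which assume $\PID$ or a strongly compact cardinal, we have no new idea, and we give Viale's arguments in shortened form so that all versions of the theorem are proved here.

\noindent Notation follows \cite{jec}. We write $\cc=2^{\aleph_0}$, $S_\lambda^{\w_1}=\{\delta<\lambda:\cf(\delta)=\w_1\}$ and $[\alpha,\beta]=\{\xi:\alpha\leq\xi\leq\beta\}$. The letter $\Theta$ denotes a sufficiently large regular cardinal. We often use that a countable element of a model $M\prec H(\Theta)$ is a subset of $M$. $\SCH$ is the statement that $\kappa^{\cf(\kappa)}=\kappa^++2^{\cf(\kappa)}$ for every infinite cardinal $\kappa$. As in all the earlier proofs, we use Silver's theorem \cite{sil}, \cite[Theorem 8.13]{jec}: \emph{if this equation holds for all singular $\kappa$ of countable cofinality, then $\SCH$ holds.}

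\section{The proper forcing axiom and two of its consequences}\label{secax}

\noindent $\PFA$ says that for every proper poset and every family of $\aleph_1$ dense subsets of it, some filter meets all members of the family. A poset $P$ is proper provided that, for club many countable $M\prec H(\Theta)$, every $p\in P\cap M$ has an extension that lies below an element of $D\cap M$ for each dense $D\subseteq P$ in $M$. This sufficient condition is all we need.

\smallskip

\noindent The next two principles are used only in sections \ref{secMRP} and \ref{secCP}.

\smallskip

\noindent Let $\lambda$ be uncountable. The Ellentuck topology on $[\lambda]^\w$ is generated by the sets $U(x,Z)=\{Y\in[\lambda]^\w:x\subseteq Y\subseteq Z\}$, where $Z\in[\lambda]^\w$ and $x\subseteq Z$ is finite. A subset of $[\lambda]^\w$ is \emph{$M$-stationary} if it meets $E\cap M$ for each club $E\subseteq[\lambda]^\w$ in $M$. Suppose that $\Sigma(M)\subseteq[\lambda]^\w$ is open and $M$-stationary for every $M$ in a club of countable elementary submodels of $H(\Theta)$. Then $\MRP$ provides a continuous $\in$-chain $(M_\xi:\xi<\w_1)$ from that club such that, for each limit $\xi>0$, we have $M_\eta\cap\lambda\in\Sigma(M_\xi)$ for all sufficiently large $\eta<\xi$.

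\smallskip

\noindent An ideal $\I$ of countable subsets of $\lambda$, containing the finite sets, is a \emph{$P$-ideal} if any countably many members of $\I$ are contained modulo finite in a single member. $\PID$ says that in this case either some uncountable set has all its countable subsets in $\I$, or $\lambda$ is a countable union of sets none of which contains an infinite member of $\I$.

\section{Sieves}\label{secsieve}

\noindent We give a name to the two properties on which the proof depends.

\begin{definition}
Let $\lambda>\w_1$ be regular, and let $C_\delta$ be a club in $\delta$ for each $\delta\in S_\lambda^{\w_1}$. A family $\K$ of subsets of $\lambda$ is a \emph{sieve} for $(C_\delta)$ if:
\begin{description}
\item[\it (a)] for every countable $Y\subseteq\lambda$ there are $K_0\subseteq K_1\subseteq\cdots$ in $\K$ such that each set $C_\delta\cap Y$ is contained in some $K_n$;
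\item[\it (b)] for every $g:\lambda\to\lambda$ there is a countable $X\subseteq\lambda$ such that each $K\in\K$ is disjoint from $[\alpha,g(\alpha)]$ for some $\alpha\in X$.
\end{description}
\end{definition}

\noindent We begin with the usual reduction.

\begin{fact}\label{faleast}
If $\SCH$ fails, there is $\kappa>\cc$ of countable cofinality such that $\kappa^{\aleph_0}>\kappa^+$ and $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$.
\end{fact}

\proof By Silver's theorem there is a least $\kappa>\cc$ of countable cofinality with $\kappa^{\aleph_0}>\kappa^+$. By induction, $\mu^{\aleph_0}\leq\mu^++\cc$ for all infinite $\mu<\kappa$. This is clear if $\mu\leq\cc$, and holds by minimality if $\mu>\cc$ has countable cofinality. In the remaining case all countable subsets of $\mu$ are bounded, so the inductive hypothesis applies. Finally $\mu^++\cc<\kappa$, as $\kappa$ is a limit cardinal. \qedd

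\begin{lemma}\label{lemsieve}
If $\SCH$ fails, there is a sieve.
\end{lemma}

\proof Take $\kappa$ as in fact \ref{faleast} and let $\lambda=\kappa^+$. Choose each $C_\delta$ of order type $\w_1$. For $\beta<\lambda$, write $\beta\cap S_\lambda^{\w_1}$ in any way as an increasing union of sets $B(n,\beta)$, $n<\w$, of size less than $\kappa$. Let $\K$ consist of the sets
$$K(n,\beta)=\bigcup\{C_\delta:\delta\in B(n,\beta)\}.$$
Thus $\K$ has at most $\lambda$ members, each of size less than $\kappa$.

\smallskip

\noindent {\it (a)} A countable $Y$ has at most $\cc<\lambda$ subsets. So there is $\beta<\lambda$ such that every set $C_\delta\cap Y$ equals $C_{\delta'}\cap Y$ for some $\delta'<\beta$. Take $K_n=K(n,\beta)$.

\smallskip

\noindent {\it (b)} Choose $A\subseteq\lambda$ of size $\lambda$ such that the intervals $[\alpha,g(\alpha)]$, $\alpha\in A$, are pairwise disjoint. For $K\in\K$, the set $A_K$ of those $\alpha\in A$ whose interval meets $K$ has size at most $|K|<\kappa$, so it has fewer than $\kappa$ countable subsets. Hence at most $\lambda$ countable sets are contained in some $A_K$. But $A$ has $\lambda^{\aleph_0}>\lambda$ countable subsets. Let $X$ be one that is contained in no $A_K$. \qedd

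\noindent The next two sections prove the following theorems.

\begin{theorem}\label{thPFA}
Under $\PFA$ there are no sieves.
\end{theorem}

\begin{theorem}\label{thMRP}
Under $\MRP$ there are no sieves.
\end{theorem}

\noindent Together with lemma \ref{lemsieve} they give:

\begin{corollary}
Each of $\PFA$ and $\MRP$ implies $\SCH$.
\end{corollary}

\section{$\PFA$ implies $\SCH$}\label{secPFA}

\noindent We prove theorem \ref{thPFA}. Suppose that $\K$ is a sieve for $(C_\delta:\delta\in S_\lambda^{\w_1})$. Let $P$ be the set of countable closed $p\subseteq\lambda$ such that $p\cap C_\delta$ is finite for all $\delta$, ordered by end extension. Nonempty conditions have a maximum, and adding one new ordinal on top of a condition gives a condition.

\begin{claim}\label{clproper}
Let $M\prec H(\Theta)$ be countable with $\lambda,P,\K\in M$, and let $p\in P\cap M$. Then some $q\leq p$ lies below an element of $D\cap M$ for each dense $D\subseteq P$ in $M$. In particular $P$ is proper.
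\end{claim}

\proof Let $K_0\subseteq K_1\subseteq\cdots$ be given by {\it (a)} for $M\cap\lambda$, and let $(D_n:n<\w)$ list the dense sets in $M$. We choose $p=p_0\geq p_1\geq\cdots$ in $M$ so that
$$p_{n+1}\in D_n\qquad\mbox{and}\qquad(p_{n+1}\setminus p_n)\cap K_n=\emptyset.$$
Suppose that $p_n$ is given. For each $\alpha<\lambda$, put an ordinal $\geq\alpha$ on top of $p_n$ and extend the result to some $r_\alpha\in D_n$. With $g(\alpha)=\max r_\alpha$ we have $r_\alpha\setminus p_n\subseteq[\alpha,g(\alpha)]$. By elementarity the sequence $(r_\alpha:\alpha<\lambda)$ can be taken in $M$, and so can the countable set $X$ which {\it (b)} provides for $g$. Then $X\subseteq M$. Although $K_n$ need not belong to $M$, it belongs to $\K$, so it is disjoint from $[\alpha,g(\alpha)]$ for some $\alpha\in X$. Let $p_{n+1}=r_\alpha$.

\noindent Let $q$ be $\bigcup_n p_n$ together with its supremum. This is a countable closed set which end extends every $p_n$. Given $\delta$, take $m$ with $C_\delta\cap M\subseteq K_m$. For $n\geq m$ the set $p_{n+1}\setminus p_n$ is contained in $M\setminus K_m$, so it misses $C_\delta$. Therefore $q\cap C_\delta\subseteq(p_m\cap C_\delta)\cup\{\max q\}$ is finite, and $q\in P$. \qed

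\noindent For $\xi<\w_1$, let $E_\xi$ be the set of conditions of order type greater than $\xi$. These sets are dense, by induction on $\xi$. Indeed, given $p$, apply the claim with $p,\xi\in M$. Since $E_\eta\in M$ for all $\eta<\xi$, the condition $q$ has order type at least $\xi$, and one more point puts it in $E_\xi$.

\noindent By $\PFA$ there is a filter $G$ meeting every $E_\xi$. The conditions in $G$ are countable closed initial segments of the uncountable set $C=\bigcup G$. So $C$ has order type $\w_1$ and is a club in $\delta=\sup C$, which belongs to $S_\lambda^{\w_1}$. Then $C\cap C_\delta$ is a club in $\delta$, and its first $\w$ elements lie in a single condition. This contradicts the definition of $P$. \qedd

\section{$\MRP$ implies $\SCH$}\label{secMRP}

\noindent We prove theorem \ref{thMRP}. In \cite{viaSCH,viaCP} the set mapping is defined by means of ladders and closed matrices, and is then shown to be open and stationary. Property {\it (b)} lets us write down a mapping for which both are evident.

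\noindent Suppose that $\K$ is a sieve for $(C_\delta:\delta\in S_\lambda^{\w_1})$, and let $M\prec H(\Theta)$ be countable with $\lambda,\K\in M$. Take $K_0\subseteq K_1\subseteq\cdots$ from {\it (a)} for $M\cap\lambda$, and list as $(E_n:n<\w)$ the clubs of $[\lambda]^\w$ that belong to $M$. For each $n$ there are $Z_n\in E_n\cap M$ and $\alpha_n\in Z_n$ with
$$[\alpha_n,\sup Z_n]\cap K_n=\emptyset.$$
To see this, choose in $M$ a sequence $(Z^\alpha:\alpha<\lambda)$ with $\alpha\in Z^\alpha\in E_n$, and apply {\it (b)} inside $M$ to $g(\alpha)=\sup Z^\alpha$, as in claim \ref{clproper}. Put
$$\Sigma(M)=\bigcup_n U(\{\alpha_n\},Z_n).$$
This set is open, and it is $M$-stationary because it contains every $Z_n$.

\noindent Let $(M_\xi:\xi<\w_1)$ be the chain given by $\MRP$, and let $\delta_\xi=\sup(M_\xi\cap\lambda)$. The $\delta_\xi$ enumerate a club in some $\delta\in S_\lambda^{\w_1}$. Fix a limit $\xi>0$ such that $\delta_\eta\in C_\delta$ for cofinally many $\eta<\xi$. Let $K_n,\alpha_n,Z_n$ be the objects chosen for $M=M_\xi$, and take $m$ with $C_\delta\cap M\subseteq K_m$.

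\noindent Each $\sup Z_n$ belongs to $M$, so it is less than $\delta_\xi$. We can therefore pick $\eta<\xi$ such that $\delta_\eta\in C_\delta$, $M_\eta\cap\lambda\in\Sigma(M)$, and $\delta_\eta>\sup Z_n$ for all $n<m$. By the definition of $\Sigma(M)$ we have $\delta_\eta\in[\alpha_n,\sup Z_n]$ for some $n$, and necessarily $n\geq m$. Hence $\delta_\eta\notin K_m$. But $M_\eta\in M$, so $\delta_\eta\in C_\delta\cap M\subseteq K_m$, a contradiction. \qedd

\section{The covering property}\label{secCP}

\noindent Nothing above depends on this section, in which we recover the covering theorems of \cite{viaCP}.

\begin{definition}[Viale]
Let $\lambda>\w_1$ be regular. A \emph{covering matrix} for $\lambda$ is a family $\D=(K(n,\beta):n<\w,\ \beta<\lambda)$ of subsets of $\lambda$ such that:
\begin{description}
\item[\it (i)] $\beta\subseteq\bigcup_nK(n,\beta)$;
\item[\it (ii)] $|K(n,\beta)|<\lambda$;
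\item[\it (iii)] $K(n,\beta)\subseteq K(n+1,\beta)$;
\item[\it (iv)] if $\alpha<\beta$, each $K(n,\alpha)$ is contained in some $K(m,\beta)$;
\item[\it (v)] for each countable $Y\subseteq\lambda$ there is $\gamma_Y<\lambda$ such that each $K(n,\beta)\cap Y$ is contained in some $K(m,\gamma_Y)$.
\end{description}
$\CP(\D)$ says that there is an unbounded $A\subseteq\lambda$ each of whose countable subsets is contained in an entry of $\D$. $\CP$ says that $\CP(\D)$ holds for every covering matrix $\D$ for a regular $\lambda>\cc$.
\end{definition}

\begin{theorem}
Assume $\PFA$ or $\MRP$. Then $\CP(\D)$ holds for every covering matrix $\D$ whose entries are closed.
\end{theorem}

\proof For $\delta\in S_\lambda^{\w_1}$, some $K(n,\delta)\cap\delta$ is unbounded in $\delta$ by {\it (i)}. Call this club $C_\delta$. By {\it (iii)} and {\it (v)}, the family of entries satisfies {\it (a)}. As there are no sieves, {\it (b)} fails for some $g$. Let $A$ be the unbounded set of $\gamma<\lambda$ of cofinality $\w$ that are closed under $g$. Given a countable $Z\subseteq A$, take a countable $X$ such that $X\cap\gamma$ is cofinal in $\gamma$ for each $\gamma\in Z$. Some entry $K$ meets $[\alpha,g(\alpha)]$ for all $\alpha\in X$. Every $\gamma\in Z$ is then a limit point of $K$, so $Z\subseteq K$. \qedd

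\noindent The remaining arguments are those of \cite{viaCP}, except that in corollary \ref{corPID} the recursion is replaced by the familiar device of closing under a function.

\begin{theorem}
$\PID$ implies $\CP$.
\end{theorem}

\proof Given $\D$, let $\I$ be the ideal of countable sets having finite intersection with every entry. Let $Y\subseteq\lambda$ be countable and put $K_n=K(n,\gamma_Y)$. By {\it (i)} and {\it (v)}, $Y\subseteq\bigcup_nK_n$, and a subset of $Y$ belongs to $\I$ as soon as it has finite intersection with every $K_n$. This has two consequences.

\noindent First, if $Y=\bigcup_nX_n$ with all $X_n\in\I$, then $\bigcup_n(X_n\setminus K_n)$ belongs to $\I$ and contains each $X_n$ modulo finite. So $\I$ is a $P$-ideal. Second, if $Y$ is contained in no entry, choose $y_n\in Y\setminus K_n$. Then $\{y_n:n<\w\}$ is an infinite member of $\I$.

\noindent A set of size $\aleph_1$ is bounded in $\lambda$, so by {\it (i)} it has infinite intersection with some entry. Thus the first alternative of $\PID$ fails. The second gives an unbounded $A$ containing no infinite member of $\I$, and so every countable $Y\subseteq A$ is contained in an entry. \qedd

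\begin{corollary}\label{corPID}
$\CP$ implies $\SCH$. In particular $\PID$ implies $\SCH$.
\end{corollary}

\proof Otherwise take $\kappa$ as in fact \ref{faleast}, let $\lambda=\kappa^+$, and let $\kappa_n$ be infinite cardinals increasing to $\kappa$. Fix $f:\lambda\times\lambda\to\lambda$ with $\beta\subseteq f[\{\beta\}\times\kappa]$ for all $\beta<\lambda$. Let $K(n,\beta)$ be the closure of $\kappa_n\cup\{\beta\}$ under $f$; it has size $\kappa_n$. Properties {\it (i)}--{\it (iii)} are clear. If $\alpha<\beta$, then $\alpha\in K(m,\beta)$ for some $m\geq n$, whence $K(n,\alpha)\subseteq K(m,\beta)$. This is {\it (iv)}. For {\it (v)}, choose $\gamma_Y$ so that each of the at most $\cc$ sets $K(n,\beta)\cap Y$ already occurs with $\beta<\gamma_Y$, and use {\it (iv)}. At most $\lambda$ countable sets are contained in entries, so $\CP$ gives $\lambda^{\aleph_0}=\lambda$, a contradiction. \qedd

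\noindent The last covering theorem of \cite{viaCP} goes back to Solovay's argument \cite{sol}. It applies to matrices with any number $\theta<\nu$ of rows and needs only {\it (i)}.

\begin{theorem}
Let $\nu$ be strongly compact, and let $\theta<\nu\leq\lambda$ with $\theta,\lambda$ regular. Suppose that $\beta\subseteq\bigcup_{i<\theta}K(i,\beta)$ for all $\beta<\lambda$. Then there is an unbounded $A\subseteq\lambda$ each of whose subsets of size $\theta$ is contained in some $K(i,\beta)$.
\end{theorem}

\proof Extend the filter of cobounded subsets of $\lambda$ to a $\nu$-complete ultrafilter $\mathcal U$. For each $\gamma<\lambda$ there is $i<\theta$ with $\{\beta:\gamma\in K(i,\beta)\}\in\mathcal U$. A single $i$ works for all $\gamma$ in an unbounded set $A$, and any $\theta$ members of $\mathcal U$ have a common element. \qedd

\begin{thebibliography}{99}

\bibitem{jec} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

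\bibitem{kru} J.~Krueger, Guessing models imply the singular cardinal hypothesis, \emph{Proc. Amer. Math. Soc.} 147 (2019); arXiv:1903.10476.

\bibitem{lhs} C.~Lambie-Hanson and \v{S}.~Stejskalov\'a, Guessing models, trees, and cardinal arithmetic, arXiv:2303.01366.

\bibitem{moo} J.~T.~Moore, Set mapping reflection, \emph{J. Math. Log.} 5 (2005), 87--97.

\bibitem{sak} H.~Sakai, Simple proofs of SCH from reflection principles without using better scales, \emph{Arch. Math. Logic} 54 (2015).

\bibitem{she} S.~Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{sil} J.~Silver, On the singular cardinals problem, \emph{Proceedings of the International Congress of Mathematicians (Vancouver, 1974)}, vol.~1, 1975, 265--268.

\bibitem{sol} R.~M.~Solovay, Strongly compact cardinals and the GCH, \emph{Proceedings of the Tarski Symposium}, Amer. Math. Soc., 1974, 365--372.

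\bibitem{tod} S.~Todor\v{c}evi\'c, A dichotomy for P-ideals of countable sets, \emph{Fund. Math.} 166 (2000), 251--267.

\bibitem{viaSCH} M.~Viale, The proper forcing axiom and the singular cardinal hypothesis, \emph{J. Symbolic Logic} 71 (2006), 473--479.

\bibitem{viaCP} M.~Viale, A family of covering properties for forcing axioms and strongly compact cardinals, arXiv:math/0703091.

\bibitem{viaGM} M.~Viale, Guessing models and generalized Laver diamond, \emph{Ann. Pure Appl. Logic} 163 (2012).

\bibitem{viawei} M.~Viale and C.~Wei\ss, On the consistency strength of the proper forcing axiom, \emph{Adv. Math.} 228 (2011); arXiv:1012.2046.

\end{thebibliography}

\end{document}
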